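\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\numberwithin{equation}{section}

\newcommand{\defn}{\textbf}
\newcommand{\imp}{\shortrightarrow}
\newcommand{\ua}{{\uparrow}}
\newcommand{\HSLat}{\ensuremath{\mathsf{HSLat}}}
\newcommand{\Pt}{\ensuremath{\mathsf{Pt}}}
\newcommand{\C}{\ensuremath{\mathcal{C}}}
\newcommand{\V}{\ensuremath{\mathcal{V}}}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\SH}{{\rm (SH)}}
\newcommand{\SSH}{{\rm (SSH)}}
\newcommand{\W}{{\rm (W)}}
\newcommand{\AC}{{\rm (AC)}}

\begin{document}

\title[Heyting semilattices satisfy (SSH)]{A short proof of the strong Smith is Huq condition for Heyting semilattices}
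\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
García-Martínez, Gray, Hoefnagel, Van der Linden and Vienne proved that the variety of Heyting semilattices satisfies the strong \emph{Smith is Huq} condition (SSH). We give a short elementary proof. The required cooperator is given by a Mal'tsev term, and a single lemma on filters shows that it is a morphism.

We also check directly the two accompanying negative results, the failure of (W) and of algebraic coherence. Finally, by adding one unary operation, we obtain an arithmetical, strongly protomodular semi-abelian variety which satisfies (SH) but not (SSH).
\end{abstract}

\subjclass[2020]{03G25, 06A12, 18E13}
\keywords{Heyting semilattice, semi-abelian category, Smith is Huq condition, cooperator, filter, Mal'tsev term}

\maketitle

\section{Introduction}

A \defn{Heyting semilattice} is a meet-semilattice with a top element \(1\) and a binary operation \(\imp\) such that
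\[
a\wedge b\leq c \quad\text{if and only if}\quad a\leq b\imp c.
\]
We use the following consequences of this adjunction without comment:
\begin{itemize}
\item \(1\imp b=b\), and \(a\leq b\) if and only if \(a\imp b=1\);
\item \(b\leq a\imp b\) and \(a\leq (a\imp b)\imp b\);
\item \(a\imp(b\wedge c)=(a\imp b)\wedge(a\imp c)\), so that \(a\imp(-)\) is monotone;
\item \(a\imp(b\imp c)=b\imp(a\imp c)\).
\end{itemize}
Together with the maps preserving \(1\), \(\wedge\) and \(\imp\), Heyting semilattices form a variety \(\HSLat\), which is semi-abelian by a result of Johnstone~\cite{Johnstone}.

Martins-Ferreira and Van der Linden~\cite{MFVdL} introduced two strengthenings \(\W\Rightarrow\SSH\Rightarrow\SH\) of the \emph{Smith is Huq} condition \SH{}, and proposed \(\HSLat\) as a category in which \SH{} holds and \SSH{} fails. García-Martínez, Gray, Hoefnagel, Van der Linden and Vienne found an error in that example, and proved that \(\HSLat\) does satisfy \SSH{}~\cite[Theorem~7.1]{HSLat}.

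They give two proofs, and we know of no others. The first describes the elements of the join of two points by a normal form. It takes nine lemmas to show that these elements form a subalgebra, and the conclusion then rests on arithmeticity and strong protomodularity. The second uses a reformulation of \SSH{} by ternary Higgins commutators, the computation of these commutators in arithmetical categories, the local finiteness of \(\HSLat\), and a formula of Balbes for joins in its free algebras.

In this paper we prove the theorem from the definition of \SSH{}, using only quotients by filters and a Mal'tsev term (Theorem~\ref{main}). The argument turns on the equation
\begin{equation}\label{key}
(x_1\imp a)\wedge(x_2\imp a)=a.
\end{equation}
This equation already occurs in~\cite[Lemma~7.2]{HSLat}, for \(x_1\), \(x_2\) in the two commuting kernels and \(a\) in the base object, and we verify it with the same auxiliary element as is used there. What we add is that, for fixed \(x_1\) and \(x_2\), \emph{its solutions form a subalgebra}. The equation therefore passes from two subalgebras to their join, and no description of that join is needed.

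This closure property is an instance of a familiar fact about the fixed points of a nucleus~\cite[II.2]{Stone}. Our last step adapts the standard argument that, in a Mal'tsev variety, congruences with trivial intersection centralise each other (see~\cite{BB}). A related result appears in~\cite[Section~3]{ELHSLat}: in an \emph{equationally linear} Heyting semilattice, commuting subobjects have normal closures with trivial intersection. That statement is false in \(\HSLat\), and Lemma~\ref{filters} is a version of it which remains true.

Section~\ref{preliminaries} fixes the terminology and Section~\ref{section SSH} contains the proof. In Section~\ref{section W AC} we recover the other two main results of~\cite{HSLat} by direct computation with the examples given there. In Section~\ref{section questions} we answer some of the questions at the end of that article. None of our proofs relies on a result of~\cite{HSLat}.

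\section{Preliminaries}\label{preliminaries}

\subsection*{Cooperators and points}
Let \(\C\) be a semi-abelian category; see~\cite{BB} for background. Two morphisms \(u_i\colon X_i\to X\), \(i=1,2\), \defn{Huq-commute} when they have a \defn{cooperator}: a morphism \(\psi\colon X_1\times X_2\to X\) whose composites with the two product inclusions are \(u_1\) and \(u_2\).

A \defn{point} over \(B\) is a triple \((A,\alpha,\beta)\) with \(\alpha\colon A\to B\), \(\beta\colon B\to A\) and \(\alpha\beta=1_B\). Points over \(B\) form a pointed category \(\Pt_B(\C)\), where the same definition applies. There the product of \((A_1,\alpha_1,\beta_1)\) and \((A_2,\alpha_2,\beta_2)\) is the pullback \(A_1\times_BA_2\), with inclusions
\[
e_1=(1_{A_1},\beta_2\alpha_1)\qquad\text{and}\qquad e_2=(\beta_1\alpha_2,1_{A_2}).
\]

The category \(\C\) satisfies \defn{(SSH)} when, for each \(f\colon E\to B\), the pullback functor \(f^*\colon\Pt_B(\C)\to\Pt_E(\C)\) reflects Huq-commuting pairs of morphisms~\cite{MFVdL}. As noted there, it is enough to check this for the \defn{kernel functors} \(\Ker_B\colon \Pt_B(\C)\to\C\), which send \((A,\alpha,\beta)\) to \(\Ker(\alpha)\). Indeed, \(\Ker_B\cong\Ker_E\circ f^*\), and \(\Ker_E\) preserves finite products, hence cooperators.

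\subsection*{Filters}
A \defn{filter} of a Heyting semilattice is an up-closed subset which contains \(1\) and is closed under meets. The kernel \(f^{-1}(1)\) of a morphism \(f\) is a filter, and so is the up-closure \(\ua K\) of a subalgebra \(K\). We need three standard facts (see~\cite{Nemitz}).
\begin{enumerate}
\item[(F1)] Each filter \(K\) of \(A\) is the kernel of a quotient map \(A\to A/K\). This map identifies \(a\) and \(a'\) when \(k\wedge a=k\wedge a'\) for some \(k\in K\).
\item[(F2)] A morphism \(f\) satisfies \(f(a)=f(a')\) if and only if both \(a\imp a'\) and \(a'\imp a\) lie in \(\Ker(f)\). In particular, \(f\) is injective when \(\Ker(f)=\{1\}\).
\item[(F3)] A morphism \(f\colon A\to A'\) sends each filter \(K\) of \(A\) to a filter of \(f(A)\). Indeed, if \(k\in K\) and \(f(k)\leq f(a)\), then \(f(a)=f((k\imp a)\imp a)\in f(K)\).
\end{enumerate}

\subsection*{A Mal'tsev term}
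The well-known term
\[
p(a,b,c)=((a\imp b)\imp c)\wedge((c\imp b)\imp a)
\]
satisfies \(p(a,b,b)=((a\imp b)\imp b)\wedge a=a\) and, symmetrically, \(p(b,b,c)=c\).

\section{The condition (SSH)}\label{section SSH}

\begin{theorem}[{\cite[Theorem~7.1]{HSLat}}]\label{main}
The condition \SSH{} holds in \(\HSLat\).
\end{theorem}

The proof depends on one lemma.

\begin{lemma}\label{filters}
Let \(D\) be a Heyting semilattice generated by subalgebras \(D_1\) and \(D_2\), and let \(K_i\) be a filter of \(D_i\). Suppose that
\[
x_1\imp x_2=x_2\quad\text{and}\quad x_2\imp x_1=x_1\qquad\text{for all \(x_1\in K_1\), \(x_2\in K_2\).}
\]
Then \(\ua K_1\cap\ua K_2=\{1\}\) in \(D\).
\end{lemma}

\begin{proof}
Fix \(x_1\in K_1\) and \(x_2\in K_2\), and put \(j(a)=(x_1\imp a)\wedge(x_2\imp a)\) for \(a\in D\). We have
\[
a\leq j(a),\qquad j(a\wedge a')=j(a)\wedge j(a'),\qquad j(a\imp a')=a\imp j(a'),
\]
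so the fixed points of \(j\) form a subalgebra of \(D\).

Let \(a\in D_1\). The element \(u=(x_1\imp a)\imp a\) of \(D_1\) lies above \(x_1\), so it belongs to \(K_1\). It also lies above \(a\), so
\[
x_2\imp a\;\leq\; x_2\imp u\;=\;u\;=\;(x_1\imp a)\imp a.
\]
By adjunction, \(j(a)\leq a\). Thus \(j\) fixes every element of \(D_1\), by symmetry every element of \(D_2\), and hence every element of \(D\). In particular, if \(a\in D\) lies above both \(x_1\) and \(x_2\), then \(a=j(a)=1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let \(v_i\colon(A_i,\alpha_i,\beta_i)\to(A,\alpha,\beta)\), \(i=1,2\), be morphisms of points over \(B\) whose restrictions to the kernels \(X_i=\Ker(\alpha_i)\) have a cooperator \(\psi\). Let \(D\subseteq A\) be the subalgebra generated by the images \(D_i=v_i(A_i)\). It contains \(\beta(B)\), so we may define a function \(\varphi\colon A_1\times_BA_2\to D\) by
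\[
\varphi(a_1,a_2)=p\bigl(v_1(a_1),\beta(b),v_2(a_2)\bigr),\qquad\text{where \(b=\alpha_1(a_1)=\alpha_2(a_2)\).}
\]
The Mal'tsev identities give \(\varphi e_1=v_1\) and \(\varphi e_2=v_2\), as well as \(\alpha\varphi(a_1,a_2)=b\) and \(\varphi(\beta_1(b),\beta_2(b))=\beta(b)\). So \(\varphi\), viewed as a map to \(A\), is a cooperator of \(v_1\) and \(v_2\) in \(\Pt_B(\HSLat)\) as soon as it is a morphism of Heyting semilattices.

By (F3), \(K_i=v_i(X_i)\) is a filter of \(D_i\). Applying \(\psi\) to the equalities
\[
(x_1,1)\imp(1,x_2)=(1,x_2)\qquad\text{and}\qquad(1,x_2)\imp(x_1,1)=(x_1,1)
\]
in \(X_1\times X_2\) yields the hypothesis of Lemma~\ref{filters}. Hence the quotient maps \(q_i\colon D\to D/\ua K_i\) induce a morphism \((q_1,q_2)\) with trivial kernel, which is injective by (F2).

The elements \(a_i\) and \(\beta_i(b)\) are identified by \(\alpha_i\). Since \(\Ker(\alpha_i)\subseteq\Ker(q_iv_i)\), by (F2) they are also identified by \(q_iv_i\); that is, \(q_iv_i(a_i)=q_i\beta(b)\). The Mal'tsev identities now give
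\[
q_1\varphi(a_1,a_2)=q_1v_2(a_2)\qquad\text{and}\qquad q_2\varphi(a_1,a_2)=q_2v_1(a_1).
\]
Thus the composite of \(\varphi\) with the injective morphism \((q_1,q_2)\) is a morphism, and therefore so is \(\varphi\).
\end{proof}

\section{The conditions (W) and (AC)}\label{section W AC}

Two conditions which imply \SSH{} are shown in~\cite{HSLat} to fail for \(\HSLat\). The examples below come from that article; only the verifications differ.

Given a finite Boolean algebra \(P\), write \(P^+\) for the poset obtained by inserting a new element \(z\) below \(1\) and above all other elements. This is a finite distributive lattice, hence a Heyting semilattice. It contains \(P\) as a subalgebra, and \(z\imp a=a\) for all \(a\in P\). Let \(H=\{0,x,y,z,1\}\) be the algebra so obtained from the four-element Boolean algebra \(\{0,x,y,1\}\).

\subsection*{The condition (W)}
For subobjects \(X\), \(Y\), \(Z\) of \(A\), the \defn{ternary commutator} \([X,Y,Z]\) is the image in \(A\) of the set of those elements of \(X+Y+Z\) which become \(1\) whenever one of the three summands is collapsed to \(1\). The condition \defn{(W)} says that \([X,Y,Z]\) is trivial whenever \(X\) and \(Y\) Huq-commute~\cite{MFVdL}.

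\begin{proposition}[{\cite[Corollary~7.13]{HSLat}}]
The condition \W{} fails in \(\HSLat\).
\end{proposition}

\begin{proof}
In \(H\), take \(X=\{x,1\}\), \(Y=\{y,1\}\) and \(Z=\{z,1\}\). The meet is an isomorphism from \(X\times Y\) to the subalgebra \(\{0,x,y,1\}\), so \(X\) and \(Y\) Huq-commute. The term
\[
((x\imp z)\wedge(y\imp z))\imp z,
\]
which measures the failure of~\eqref{key}, reduces to \(1\) when any one of its letters is replaced by \(1\). Its value in \(H\) is \(z\), so \(1\neq z\in[X,Y,Z]\).
\end{proof}

\subsection*{Algebraic coherence}
A semi-abelian category is \defn{algebraically coherent} \AC{} when all the functors \(f^*\), in particular the kernel functors, preserve jointly strongly epimorphic pairs~\cite{acc}. In a variety, and in its categories of points, these are the pairs whose images generate the codomain.

\begin{proposition}[{\cite[Theorem~8.1]{HSLat}}]
The condition \AC{} fails in \(\HSLat\).
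\end{proposition}

\begin{proof}
Let \(B=\{0,1\}\), and consider the elements
\[
b=(0,0,x),\qquad r=(1,x,x),\qquad s=(0,y,1),\qquad t=(1,z,z)
\]
of \(B\times H\times H\). Coordinatewise, we find \(r\wedge s=b\leq t\), \(r\imp b=s\), \(s\imp b=r\) and \(t\imp b=b\). So \(A_1=\{b,r,s,1\}\) and \(A_2=\{b,t,1\}\) are subalgebras. Let \(A\) be the subalgebra they generate. The first projection, with the section sending \(0\) to \(b\), makes \(A_1\), \(A_2\) and \(A\) into points over \(B\). The kernels \(\{r,1\}\) and \(\{t,1\}\) of the first two generate only triples whose last two coordinates agree. But the kernel of the third contains \(s\imp t=(1,1,z)\).
\end{proof}

\section{On some open questions}\label{section questions}

It is asked in~\cite[Section~10]{HSLat} whether, for a semi-abelian category, \SSH{} follows from any one of these conditions: \SH{}; \defn{arithmeticity} (congruence lattices are distributive); \defn{transitivity of normality} (normal monomorphisms compose); \defn{strong protomodularity} (kernel functors reflect normal monomorphisms). Our proof suggests a negative answer, since the solutions of~\eqref{key} need not be closed under a further operation.

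Let \(\V\) be the variety of Heyting semilattices with a unary operation \(\tau\) such that
\[
\tau(1)=1\qquad\text{and}\qquad k\wedge\tau(a)=k\wedge\tau(k\wedge a).
\]
The second identity is the usual condition for a \emph{compatible} operation, as studied for Heyting algebras by Caicedo and Cignoli~\cite{CC}.

\begin{theorem}
The variety \(\V\) is semi-abelian, arithmetical and strongly protomodular, and it satisfies transitivity of normality and \SH{}. It does not satisfy \SSH{}.
\end{theorem}

\begin{proof}
The variety is pointed because \(\tau(1)=1\). Protomodularity of a variety amounts to the existence of certain terms~\cite{BJ}, which \(\V\) inherits from \(\HSLat\). So \(\V\) is semi-abelian. By (F1), (F2) and the second identity, \(\tau\) respects every congruence of the underlying Heyting semilattice. The congruence lattices are thus those of Heyting semilattices, which are distributive~\cite{Kohler}. Likewise, the normal subobjects are the filters, so normality is transitive.

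Let \(A'\) be a subpoint of \((A,\alpha,\beta)\) whose kernel \(X'\) is normal in \(\Ker(\alpha)\). Then \(X'\) is a filter of \(A\), and the kernel of \(A\to A/X'\) in \(\Pt_B(\V)\) is a normal subpoint which \(\Ker_B\) also sends to \(X'\). By protomodularity it equals \(A'\). Hence \(\V\) is strongly protomodular (compare~\cite[Theorem~5.10]{HSLat}), and every strongly protomodular semi-abelian category satisfies \SH{}~\cite{BG}.

To see that \SSH{} fails, let \(D=(\{0,1\}^3)^+\), with \(\tau(0,0,0)=z\) and \(\tau(a)=1\) otherwise. This is an object of \(\V\): the second identity is trivial for \(k=1\), and both of its sides equal \(k\) when \(k\leq z\). Let \(B=\{0,1\}\) with \(\tau\) constantly \(1\). We make \(A_1=A_2=B\times B\) and \(A=B\times D\) into points over \(B\) by the first projections, with sections \(b\mapsto(b,1)\) and \(b\mapsto(b,(b,1,1))\). Put
\[
v_1(b,s)=(b,(b,s,1)),\qquad v_2(b,t)=(b,(b,1,t)),\qquad \psi(s,t)=(1,(1,s,t)).
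\]
All these maps are morphisms of Heyting semilattices. They preserve \(\tau\), because \((0,0,0)\) never occurs as the \(D\)-component of a value. So the \(v_i\colon A_i\to A\) are morphisms of points, and \(\psi\) is a cooperator for their restrictions to the kernels.

A cooperator of \(v_1\) and \(v_2\) would send \(e_1(0,0)\wedge e_2(0,0)\) to
\[
v_1(0,0)\wedge v_2(0,0)=(0,(0,0,0)),
\]
where \(\tau\) takes the value \((1,z)\neq 1\). This is impossible, since \(\tau\) is constantly \(1\) on \(A_1\times_BA_2\).
\end{proof}

\end{document}
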